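# Recursive Types with Binders, at First-Order Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order recursive types have classical decision procedures: equality takes almost linear time and subtyping takes quadratic time. Whether these bounds survive the addition of quantifiers has remained open. The obstacle is that unfolding creates unboundedly many copies of each binder.

We show that both bounds survive. Subtyping in Kernel Fun with equirecursive types, even with F-bounded quantifiers, is decidable in time O(n²), and the exponent is optimal under the strong exponential time hypothesis. Equality of these types, and unfolding equivalence of λ-terms with letrec, are decidable in time O(n α(n)). Both results rest on one linear-time algorithm, which marks a graph backwards from the variable occurrences.

## 1 Introduction

Bounded quantification was proposed by Cardelli and Wegner in 1985 to combine polymorphism with subtyping [3]. Their rule compares two quantifiers only when the bounds agree. The resulting system, *Kernel Fun*, is decidable, unlike the more liberal F≤ [14].

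Types for objects also need recursion. In the *equirecursive* reading, a recursive type is the same thing as its infinite unfolding. Without quantifiers, the costs are well understood. Equality amounts to equivalence of finite automata, and takes time O(n α(n)) [11, 17], where α is the inverse Ackermann function. Subtyping was proved decidable by Amadio and Cardelli [2], and Kozen, Palsberg, and Schwartzbach brought it down to O(n²) [13].

**Binders.** These algorithms rely on the fact that a pair of sub-terms never needs to be compared twice. Quantifiers destroy this property. Consider

$$A := \forall x.\,\mu X.(x\to\forall z.X)\qquad\qquad B := \mu Y.\,\forall y.(y\to Y).$$

When the two arrows first meet, x and y stand for the same variable. When they meet again, y stands for a new variable and x does not. One can record which binders currently correspond, but there may be exponentially many correspondences.

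For subtyping, Ghelli gave a polynomial algorithm for Kernel Fun without recursion [8]. Colazzo and Ghelli proved the recursive system decidable, with an exponential algorithm [4], and Jeffrey gave a procedure based on labelled transition systems [12]. Glew later obtained a polynomial-time procedure that also covers F-bounds [9b].

For equality, Glew obtained O(n²) [9a] and Gauthier and Pottier O(n log n) [7]. For λ-terms with letrec, which allow sharing as well as cycles, the procedure of Grabmayer and Rochel takes slightly more than quadratic time [10]. The acyclic case is linear, by work of Condoluci, Accattoli, and Sacerdoti Coen [5].

**This Paper.** These works leave open whether binders make recursive types asymptotically more expensive. To our knowledge, neither first-order bound had been matched. We match both. Inputs may be graphs, so mutually recursive definitions need not be expanded. Costs are worst-case, on a deterministic RAM with logarithmic word size.

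**First Result: Subtyping in Quadratic Time.** We decide A ≤ B in time O(|A|·|B|). Two observations remove the need for correspondences:

1. Although a variable can be promoted to its bound many times, each comparison of variables can succeed through only *one* pair of binders, which is known in advance.
2. Although contravariance lets a pair of binders be met in two orientations, the two orientations can be identified.

Subtyping then says that a certain graph of pairs is itself well scoped.

**Second Result: Equality in Almost Linear Time.** We label the nodes of a type, in linear time, so that equality up to renaming becomes equivalence of ordinary automata. The labels are based on the innermost free variable of each node, a notion used in [7] and underlying the eager scopes of [10]. The gain comes from how they are computed.

**All Skeletons at Once.** The *skeleton* of a binder is the part of the graph that depends on its variable. Finding one skeleton by walking backwards from the occurrences is a technique of Shivers and Wand [15], and Accattoli et al. present it with a cost linear in the skeleton [1]. We need the skeletons of all binders, in a cyclic graph, and their total size can be quadratic in the graph. We therefore skip inner skeletons as Tarjan's reducibility test skips inner loops [16], using the set union structure of Gabow and Tarjan [6].

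Comparing shapes first and binders afterwards also has precedents: Ghelli's constraints [8], Glew's product automata [9a, 9b], and the two phases of [5].

## 2 Background: Recursive Kernel Fun

In this section, we fix the subtyping relation and the representation of types as graphs.

**Types.** Types are given by

$$A,B,C ::= \top \mid x \mid A\to B \mid \forall x{\le}C.A \mid X \mid \mu X.A .$$

Recursion variables X are always bound, and the body of a μ is an arrow or a quantifier. The quantifier ∀x≤C.A binds x in both C and A, and C must not be x itself. This is F-bounded quantification; Kernel Fun proper is the case where x is not free in C. We write ∀x.A for ∀x≤⊤.A.

A type is identified with its possibly infinite unfolding, up to renaming of bound variables. Every type is thus ⊤, a variable, an arrow, or a quantifier.

Equality is proved by coinduction. A relation R is a *bisimulation* if every pair in R has one of the following forms:

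- (⊤, ⊤) or (z, z);
- (A₁→A₂, B₁→B₂) or (∀z≤A₁.A₂, ∀z≤B₁.B₂), with (A₁,B₁) and (A₂,B₂) in R.

Types related by a bisimulation are equal.

**Subtyping.** An environment Γ is a list of declarations z≤C of distinct variables, where C ≠ z and the free variables of C are z or are declared earlier. We write Γ(z) for C. The *Γ-chain* of z is the sequence z, Γ(z), Γ(Γ(z)), …, continued as long as its members are variables. It is finite, since it moves leftwards in Γ.

The rules are the following, where all free variables of a judgement are declared in its environment.

$$\frac{}{\Gamma\vdash A\le\top}\,(\mathsf{top})\qquad \frac{}{\Gamma\vdash z\le z}\,(\mathsf{refl})\qquad \frac{\Gamma\vdash\Gamma(z)\le B\qquad B\ne\top,\ B\neq z}{\Gamma\vdash z\le B}\,(\mathsf{prom})$$

$$\frac{\Gamma\vdash B_1\le A_1\qquad\Gamma\vdash A_2\le B_2}{\Gamma\vdash A_1\to A_2\le B_1\to B_2}\,(\mathsf{arr})\qquad \frac{\Gamma,z{\le}C\vdash A\le B}{\Gamma\vdash\forall z{\le}C.A\le\forall z{\le}C.B}\,(\mathsf{all})$$

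They are read coinductively. A set of judgements is *consistent* if each member is the conclusion of a rule whose premises are in the set. A judgement is *derivable* if it belongs to a consistent set. At most one rule applies to a judgement, and the choice of the fresh z in (all) is immaterial.

**Lemma 1 (Basic properties).**

1. Γ ⊢ A ≤ A is derivable.
2. Γ ⊢ A ≤ z is derivable if and only if A is a variable whose Γ-chain contains z.
3. Γ ⊢ A ≤ B is derivable if and only if ⊢ ∀Γ.A ≤ ∀Γ.B is, where ∀Γ quantifies the declarations of Γ in order.

*Proof.* For Point 1, the reflexive judgements form a consistent set. For Point 2, only (refl) and (prom) allow a variable on the right. For Point 3, only (all) applies to two quantifiers. ∎

By Point 3, it suffices to treat closed types.

**A Variant of the Quantifier Rule.** Some presentations allow different bounds in (all), with extra premises stating that each is a subtype of the other. This defines the same relation.

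To see this, work in the variant. Relate A and B when Γ ⊢ A ≤ B and Γ′ ⊢ B ≤ A are derivable for some Γ and Γ′ declaring the same variables in the same order. If one type is ⊤, so is the other. If one is a variable, both are, and each is declared no earlier than the other, so they coincide. Otherwise they have the same constructor, and their components are related by the premises. The relation is thus a bisimulation, so the two bounds in any derivable instance of the rule are equal. Conversely, reflexivity supplies the extra premises when the bounds are equal.

**Type Graphs.** We represent a closed type by a graph that records which quantifiers enclose each node.

**Definition 2 (Type graph).** A *type graph* is a finite rooted graph, all of whose nodes are reachable. Its nodes are of four kinds: ⊤, variable, arrow, and quantifier. An arrow or quantifier node u has children u.1 and u.2, and the other nodes have none. A variable node u points to a quantifier node bd(u), its *binder*. Every node u has a *scope* sc(u), which is a list of quantifier nodes. We require:

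- **(G1)** The root has empty scope. If x ∈ sc(u), then sc(x)·x is a prefix of sc(u).
- **(G2)** sc(u.i) is a prefix of sc(u) if u is an arrow, and of sc(u)·u if u is a quantifier.
- **(G3)** bd(u) ∈ sc(u) for every variable node u. For no quantifier x is x.1 a variable node bound by x.

By (G1), it suffices to store the last element of each scope. The test x ∈ sc(u) is then an ancestor test in a forest, and takes O(1) after a preorder numbering.

A closed type gives a type graph of linear size. Take its syntax tree, erase the μs, and replace each recursion variable by an edge to the body of its binder. The scope of a node lists the enclosing quantifiers. The same construction applies to guarded letrec definitions.

We use quantifier nodes x, y as the names of their own variables. The type ⟦u⟧ denoted by u is defined corecursively, according to the kind of u, as

$$\top,\qquad \mathrm{bd}(u),\qquad ⟦u.1⟧\to⟦u.2⟧,\qquad \forall u{\le}⟦u.1⟧.⟦u.2⟧ .$$

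**Lemma 3 (Scopes).**

1. x ∉ sc(x), and x ∈ sc(u) implies sc(x) ⊆ sc(u).
2. x is free in ⟦u⟧ if and only if some path from u to a variable node bound by x avoids x. In that case, x ∈ sc(u).
3. If x ∈ sc(u), then every path from the root to u visits x, and x is in the scope of every node after the last visit.

*Proof.* Point 1 follows from (G1), and the equivalence in Point 2 from the definition of ⟦u⟧. By (G2), if x ∈ sc(w.i), then w = x or x ∈ sc(w). The remaining claims follow by applying this fact backwards along the path, using (G3) for Point 2 and the empty scope of the root for Point 3. ∎

## 3 Two Families of Hard Instances

In this section, we show that remembering judgements up to renaming takes exponential time, and that quadratic time is the right target.

**Menus.** Let ¬A := A→⊤ and A×B := ¬A→B. The product is covariant in both arguments. Fix labels ℓ₁, …, ℓₘ. A *menu* ⟨ℓ : A_ℓ, …⟩, offering some of these labels, is the type D₁×(⋯×(Dₘ×⊤)), where:

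- if ℓᵢ is offered, Dᵢ is the double negation of its entry;
- otherwise, Dᵢ is ¬⊤ in menus on the left of ≤, and ⊤ in menus on the right.

Both ¬⊤ ≤ ¬¬B and D ≤ ⊤ always hold. Comparing a left menu with a right menu therefore reduces exactly to comparing the entries of the labels that both offer. A menu is an arrow, and has size O(m) apart from its entries.

**Proposition 4 (Exponentially many judgements).** There are derivable judgements of size O(n) such that every consistent set containing them has at least 2ⁿ⁻¹ pairs of types that are distinct up to renaming of free variables.

*Proof.* For 0 ≤ i < n and 0 ≤ j < 2n, let

$$\begin{aligned}
A_i &:= \mu X_i.\langle a:\forall x_i.A_{i+1},\ b:\langle a:\forall z.X_i\rangle\rangle, & A_n &:= \langle c: x_0\times\dots\times x_{n-1}\rangle,\\
B_j &:= \mu Y_j.\langle a:\forall y_j.B_{j+1},\ b:Y_j\rangle, & B_{2n} &:= \langle d: y_0\times\dots\times y_{2n-1}\rangle .
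\end{aligned}$$

From Aᵢ ≤ Bⱼ, the label a leads to Aᵢ₊₁ ≤ Bⱼ₊₁ and identifies xᵢ with yⱼ. The labels b, a lead to Aᵢ ≤ Bⱼ₊₁ and identify yⱼ with none of the xs. When i = n or j = 2n, no label is common. Hence A₀ ≤ B₀ is derivable.

The pair Aₙ ≤ B₂ₙ is reached with $\binom{2n-1}{n-1}\ge 2^{n-1}$ different patterns of identifications among its free variables. ∎

**Orthogonal Vectors.** The *orthogonal vectors* problem asks, given subsets a₁, …, aₙ and b₁, …, bₙ of {1, …, d}, whether some aᵢ is disjoint from some bⱼ. Williams showed that an algorithm running in time $n^{2-\varepsilon}d^{O(1)}$, for some ε > 0, would refute the strong exponential time hypothesis (SETH) [18]. The next reduction follows the usual pattern for problems on pairs of automata.

**Proposition 5 (Conditional lower bound).** Under SETH, there is no ε > 0 such that subtyping of types of size N is decidable in time $O(N^{2-\varepsilon})$, even without quantifiers.

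*Proof.* Use the labels 1, …, d, skip, go, and end. If aᵢ = {c₁, …, c_k}, let Wᵢ := ⟨c₁ : ⋯⟨c_k : ⟨end : ⊤⟩⟩⋯⟩. Let Lⱼ := μY.⟨c : Y for each c ∈ {1, …, d}∖bⱼ, end : ¬⊤⟩. Let Pₙ₊₁ and Qₙ₊₁ be empty menus, and

$$P_i := \langle \mathsf{skip}:P_{i+1},\ \mathsf{go}:\mu X.\langle \mathsf{skip}:X,\ \mathsf{go}:W_i\rangle\rangle,\qquad Q_j := \langle \mathsf{skip}:Q_{j+1},\ \mathsf{go}:L_j\rangle .$$

The judgement P₁ ≤ μY.⟨skip : Y, go : Q₁⟩ is built in time O(nd²). It reduces to the judgements Wᵢ ≤ Lⱼ, for all i and j. Such a judgement fails exactly when it reaches ⊤ ≤ ¬⊤, that is, when aᵢ and bⱼ are disjoint. ∎

## 4 Subtyping as Well-Scopedness

In this section, we turn subtyping into a property of a finite graph that does not mention names. Fix two disjoint type graphs, denoting closed types A and B.

**Heights.** The *chain* of a quantifier x consists of x, followed by the chain of bd(x.1) if x.1 is a variable node. By (G2) and (G3), the chain is finite and contained in sc(x)·x. The *height* h(x) is its length minus one. The chain of x has exactly one member of each height 0, …, h(x).

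**Goals.** A *goal* is an ordered pair (u,v) of nodes, one from each graph, read as u ≤ v. Goals are classified as follows.

| Goal (u,v) | Status |
|---|---|
| v is ⊤ | no successor |
| u, v variables, with h(bd(u)) ≥ h(bd(v)) | a *test*, no successor |
| u a variable, v an arrow or a quantifier | successor (bd(u).1, v) |
| u, v arrows | successors (v.1, u.1) and (u.2, v.2) |
| u, v quantifiers | successors (u.1, v.1), (v.1, u.1), and (u.2, v.2) |
| anything else | a *clash*, no successor |

A test (u,v) *requires* the *link* {x,y}, where y = bd(v) and x is the member of height h(y) in the chain of bd(u).

A step out of a goal (x,y) made of two quantifiers *opens* x and y. The *scope* of a goal (u,v) is sc(u) ∪ sc(v). Definition 2 and Lemma 3.1 give:

> **(†)** In a step, the scope can gain only the nodes that are opened. These nodes are not in the scope before the step.

**Runs.** A *run* is a finite sequence of goals that starts with the pair of roots, and in which each later goal is a successor of the previous one. A goal is *reachable* if it ends a run.

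A run determines an environment Γ and a partial map ρ from quantifier nodes to variables. Both are initially empty. A step out of a pair of quantifiers (x,y) picks a fresh z and sets

$$\rho' := \rho[x\mapsto z,\ y\mapsto z],\qquad \Gamma' := \Gamma,\ z{\le}⟦x.1⟧\rho' .$$

Other steps change neither. By (†), ρ is defined on the scope of the last goal (u,v). The run *denotes* the judgement Γ ⊢ ⟦u⟧ρ ≤ ⟦v⟧ρ.

A run *fails* if it ends in a clash, or in a test requiring {x,y} with ρ(x) ≠ ρ(y).

Goals promote a variable to the bound written in its own graph, whereas (prom) uses Γ. Call a run *coherent* if the two agree, that is, if Γ(ρ(x)) = ⟦x.1⟧ρ for every x in the scope of its last goal.

**Lemma 6 (Coherence).**

1. A one-step extension of a coherent run is coherent, provided that ⟦x.1⟧ρ′ = ⟦y.1⟧ρ′ if the step opens x and y.
2. In a coherent run, if x is in the scope of the last goal, then the Γ-chain of ρ(x) is the image under ρ of the chain of x.

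*Proof.* For Point 1, let w be in the old scope. The free variables of ⟦w.1⟧ lie in sc(w)·w, hence in the old scope, where ρ is unchanged by (†). So the equation for w persists. For the opened nodes, it holds by the definition of Γ′ and the proviso.

For Point 2, Γ(ρ(x)) is a variable exactly when x.1 is a variable node, and it is then ρ(bd(x.1)). Conclude by induction on h(x). ∎

The next lemma is what lets us forget orientations.

**Lemma 7 (Mirror).** Suppose that no clash is reachable, and that both (u,v) and (v,u) are reachable.

1. The nodes u and v have the same kind.
2. If they are variables, then both goals are tests requiring {bd(u), bd(v)}.
3. The successors of (v,u) are the reversals of the successors of (u,v).

*Proof.* If v is ⊤, then so is u, as (v,u) is not a clash. If v is a variable, then so is u, as (u,v) is not a clash. The same holds with u and v exchanged. In the remaining case, different constructors would clash. This proves Point 1.

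For two variables, each binder is at least as high as the other. The heights are then equal, which gives Point 2. Point 3 follows from Point 1 and the table. ∎

**Theorem 8 (Runs characterize subtyping).** ⊢ A ≤ B is derivable if and only if no run fails.

*Proof.* Suppose that ⊢ A ≤ B is derivable. We show by induction that every run is coherent and denotes a derivable judgement. Consider the last step.

- *Promotion.* Invert (prom) and use coherence.
- *Arrows.* Invert (arr).
- *Quantifiers x, y.* Inverting (all) gives ⟦x.1⟧ρ′ = ⟦y.1⟧ρ′ and the judgement for the bodies. The two judgements for the bounds hold by Lemma 1.1.

In each case, Lemma 6.1 preserves coherence.

Now let a run end in (u,v). If v is not a variable, the goal is not a clash, because no rule would apply to the denoted judgement.

If v is a variable, let y = bd(v). By Lemmas 1.2 and 6.2, u is a variable and ρ(y) = ρ(x) for some x in the chain of bd(u). The Γ-chains of ρ(x) and ρ(y) coincide, so h(x) = h(y) by Lemma 6.2. The goal is therefore a test requiring {x,y}, and the run does not fail.

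Conversely, suppose that no run fails. We first prove that paired bounds are equal. Let R be the symmetric closure of the set of pairs (⟦u⟧ρ, ⟦v⟧ρ) such that some run with map ρ ends in (u,v), and (v,u) is also reachable. By Lemma 7, u and v have the same kind.

- If they are variables, then ρ(bd(u)) = ρ(bd(v)), as the run does not fail.
- If they are arrows or quantifiers, extend the run by one step. The reversal of each successor is reachable by Lemma 7.3, so the components are in R.

Hence R is a bisimulation. Whenever a run opens x and y, both (x.1, y.1) and (y.1, x.1) are reachable, so ⟦x.1⟧ρ′ = ⟦y.1⟧ρ′. By Lemma 6.1, every run is coherent.

Lastly, the judgements that are derivable or denoted by a run form a consistent set. Indeed, a run ending in a test denotes a derivable judgement, by Lemmas 6.2 and 1.2. Every other run denotes the conclusion of (top), (prom), (arr), or (all), with premises denoted by its extensions. For (prom) this uses coherence, and for (all) the equality of the bounds. ∎

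**Scoped Graphs.** We now remove names from the characterization. The following notion is used for both of our results.

**Definition 9 (Scoped graph, skeleton).** A *scoped graph* is a finite rooted directed graph, all of whose vertices are reachable, together with:

- an irreflexive and transitive relation "q *covers* p", decidable in O(1), such that nothing covers the root;
- a set of vertices called *tests*, each *requiring* one vertex other than itself.

The *skeleton* Sk(q) is the set of vertices having a path that avoids q and ends in a test requiring q. The graph is *well scoped* if every q covers all of Sk(q).

**The Pair Graph.** Suppose that no clash is reachable. The *pair graph* has a vertex {u,v} for each reachable goal (u,v), and the edges induced by successors. Its root is the pair of roots.

By Lemma 7, if both orientations of a vertex are reachable, they induce the same edges, and one is a test exactly when the other is, with the same link. Tests and their links thus make sense for vertices. Moreover, every path from the root is the projection of a run.

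A vertex {x,y} made of two quantifiers *covers* p if both x and y are in the scope of p. This relation is irreflexive and transitive by Lemma 3.1. If every link required by a test is a vertex, we obtain a scoped graph.

**Theorem 10 (Subtyping is well-scopedness).** ⊢ A ≤ B is derivable if and only if:

1. no clash is reachable,
2. every link required by a reachable test is a vertex of the pair graph, and
3. the pair graph is well scoped.

*Proof.* We use Theorem 8. Consider a run ending in a test that requires q = {x,y}. Both x and y are in the scope of the test, so both have been opened. Since the chosen variables are fresh, ρ(x) = ρ(y) holds exactly when the last step that opened either of them opened both. In particular, Conditions 1 and 2 are necessary. Assume them from now on.

Suppose that the pair graph is well scoped, and consider such a run. Its vertices after the last occurrence of q lie in Sk(q), and all of its vertices do if q does not occur. These vertices are thus covered by q. The root is not covered, so q occurs. By (†), covered vertices open neither x nor y. Hence ρ(x) = ρ(y), and the run does not fail.

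Conversely, suppose that some p ∈ Sk(q) is not covered by q = {x,y}. Take a path from the root to p, followed by a path that avoids q and ends in a test requiring q. Lift it to a run.

The test is covered by q. Let p′ be the last vertex that is not. Then p′ lies on the second part of the path, so p′ ≠ q. By (†), the step out of p′ opens x or y, and no later step opens either. It does not open both, since p′ ≠ q. So the run fails. ∎

*Example.* For the types in the introduction, the skeleton of {x,y} consists of the test, the pair of arrows, and the vertex {z,y}. The last is not covered, since y is not in its own scope. So A ≤ B is not derivable.

## 5 A Marking Algorithm for All Skeletons

In this section, we decide well-scopedness in linear time. A separate backward search for each skeleton would visit a vertex once for every binder it depends on. We instead let later searches jump over what earlier ones have marked.

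**Marked Ancestors.** We rely on the following result.

**Theorem 11 (Gabow and Tarjan [6]).** Let T be a rooted tree with n vertices, given in advance and initially unmarked. Let mark(p) mark a vertex p other than the root, and let find(p) return the nearest unmarked ancestor of p, possibly p itself. Any sequence of m such operations can be executed online in time O(n+m) on a RAM.

**The Algorithm.** Let G be a scoped graph. Choose a spanning tree T of G, directed away from the root. List the vertices so that each comes before its proper ancestors in T.

```
for each vertex q, in this order:            (the phase of q)
    W := the tests requiring q
    while W is not empty:
        remove an element p from W
        r := find(p)
        if r ≠ q:
            if q does not cover r: reject
            mark(r)
            add the predecessors of r in G to W
accept
```

The root is never marked, because nothing covers it. The parent of a vertex in T is one of its predecessors in G.

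**Lemma 12 (Completeness).** If G is well scoped, the algorithm does not reject, and the phase of q marks only vertices of Sk(q).

*Proof.* The predecessors of a vertex of Sk(q) lie in Sk(q) ∪ {q}, and the root is not in Sk(q). So if we climb T from a vertex of Sk(q), we stay in Sk(q) until we meet q, and we do meet it.

We argue by induction on the execution. By the induction hypothesis, each earlier phase q′ has marked only proper descendants of q′. By the order of the phases, no such q′ is a proper ancestor of q. Also, q ∉ Sk(q). Hence q is unmarked throughout its phase.

Initially, W ⊆ Sk(q). If p ∈ Sk(q) ∪ {q}, then r = find(p) is in Sk(q) ∪ {q}, by the first paragraph. If r ≠ q, then q covers r, and the predecessors of r are again in Sk(q) ∪ {q}. ∎

For the converse, we must justify the jumps. The *cluster* C(r) of an unmarked vertex r is the set of marked vertices p with find(p) = r.

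**Lemma 13 (Soundness).** If the phase of q ends without rejection, then every vertex of Sk(q) is marked and covered by q.

*Proof.* We show at the same time that the following invariant holds between phases. For every unmarked r with C(r) ≠ ∅:

- **(a)** the phase of r is over;
- **(b)** r covers every vertex of C(r);
- **(c)** the predecessors of the vertices of C(r) lie in C(r) ∪ {r}.

Initially, all clusters are empty.

At the start of the phase of q, the vertex q is unmarked. Otherwise it would be in the cluster of a proper ancestor, contradicting (a) and the order of the phases. Also, C(q) = ∅ by (a).

Let Z be the union of the sets {r} ∪ C(r), over the vertices r marked during this phase, with clusters taken at the start of the phase. The algorithm has checked that q covers each such r. By (b) and transitivity, q covers all of Z. In particular, Z contains neither q nor the root.

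We claim that every p put in W during the phase lies in Z ∪ {q}. Let r be the value of find(p) at the start of the phase.

- If r = q, then p = q, because C(q) is empty.
- Otherwise, when p is removed from W, either r has already been marked, or find(p) still returns r, which is then marked. In both cases, p ∈ Z.

It follows that Z contains the tests requiring q. Together with (c), it also follows that the predecessors of the vertices of Z lie in Z ∪ {q}. Hence Sk(q) ⊆ Z, which proves the statement.

It remains to restore the invariant. Climbing T from a vertex of Z, we stay in Z until we meet q. All of Z is now marked and q is not, so Z is part of the new cluster of q. Every other marked vertex belongs to an old cluster whose representative is still unmarked. So the new cluster of q is exactly Z, it satisfies (a)–(c), and the remaining clusters are unchanged. ∎

**Theorem 14 (The algorithm is linear).** Well-scopedness of a scoped graph with n vertices and m edges is decidable in time O(n+m). If the graph is well scoped, each vertex p is marked in the first phase q such that p ∈ Sk(q), and is never marked if there is no such phase.

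*Proof.* Correctness and the second claim follow from Lemmas 12 and 13.

Each vertex is marked at most once, so W receives at most n+m insertions overall. Each costs one find, at most one mark, and O(1) further work. Theorem 11 gives the bound. ∎

## 6 Complexity Analysis of Subtyping

We can now prove the first result. The size |A| is the number of nodes of the graph of A.

**Theorem 15 (Subtyping is quadratic).** For closed types given as type graphs, derivability of ⊢ A ≤ B is decidable in time O(|A|·|B|). Consequently, a judgement Γ ⊢ A ≤ B of total size n is decidable in time O(n²).

*Proof.* We check the three conditions of Theorem 10.

1. *Goals.* There are at most 2|A||B| goals, each with at most three successors. After computing the heights, a search using a table indexed by goals finds the reachable ones, detects clashes, and builds the pair graph.
2. *Links.* For each quantifier x of one graph, tabulate the member of height k of its chain, for every k up to the minimum of h(x) and the size of the other graph. Treat quantifiers by increasing height. Each entry is then x itself, or a copy of an entry for bd(x.1). The tables have O(|A||B|) entries. They give the link required by a test in O(1), and the table of goals tells whether it is a vertex.
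3. *Scopes.* The pair graph has O(|A||B|) vertices and edges, and covering amounts to two scope tests. Theorem 14 applies.

The claim for arbitrary judgements follows from Lemma 1.3. ∎

By Proposition 5, the exponent 2 cannot be lowered unless SETH fails.

## 7 Equality in Almost Linear Time

In this section, we run the marking algorithm on each type separately, and use the outcome to eliminate binders.

**Live Binders.** If ⟦u⟧ is not closed, let top(u) be the last member of sc(u) that is free in ⟦u⟧. Define the list

$$\mathrm{live}(u):=\begin{cases}\text{the empty list}&\text{if }⟦u⟧\text{ is closed},\\ \mathrm{live}(x)\cdot x&\text{if }\mathrm{top}(u)=x.\end{cases}$$

It is a sub-list of sc(u).

**Lemma 16 (Live lists).**

1. Every free variable of ⟦u⟧ occurs in live(u).
2. live(u.i) is a prefix of live(u) if u is an arrow, and of live(u)·u if u is a quantifier.
3. The lengths of all the lists live(u) can be computed in linear time.

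*Proof.*

1. By induction on the length of sc(u). Let x = top(u), and let y ≠ x be free in ⟦u⟧. Then y ∈ sc(x). By Lemma 3.3, there is a path from x to u all of whose later nodes have x, hence y, in their scope. This path avoids y. By Lemma 3.2, y is free in ⟦x⟧, so it occurs in live(x).

2. If ⟦u.i⟧ is closed, there is nothing to prove. Otherwise, x = top(u.i) is either u itself or free in ⟦u⟧. In the first case, live(u.i) = live(u)·u. In the second, x occurs in live(u) by Point 1, so live(x)·x is a prefix of live(u).

3. View the type graph as a scoped graph: x covers u if x ∈ sc(u), and variable nodes require their binders. By Lemma 3.2, Sk(x) is the set of nodes u such that x is free in ⟦u⟧, and the graph is well scoped.

   By Lemma 3.3, if x ∈ sc(y), then x is a proper ancestor of y in any spanning tree. Inner binders therefore have earlier phases. By Theorem 14, u is marked in the phase of top(u), and stays unmarked if ⟦u⟧ is closed. The lengths are then computed in one pass down the spanning tree. ∎

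**Labels.** Label each node u by its kind and, if it has children, by the two integers |live(u.i)| − |live(u)|. Let nodes without children loop to themselves. The type graph becomes a deterministic automaton over {1,2} with labelled states, in which variable nodes no longer record their binders. Two such automata are *equivalent* if every word leads to equal labels.

**Proposition 17 (Labels characterize equality).** Two closed types are equal if and only if their automata are equivalent.

*Proof.* A *parallel path* starts at the pair of roots. It moves from (u,v) to (u.i, v.i) when u and v are both arrows or both quantifiers. It determines a map ρ, exactly as a run does. By (G2), within each scope, inner binders are mapped to strictly more recent variables.

Suppose that the types are equal. Then ⟦u⟧ρ = ⟦v⟧ρ at the end of every parallel path, so u and v have the same kind. We show |live(u)| = |live(v)| by induction on the path.

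If the common type is closed, both lists are empty. Otherwise, ρ(top(u)) and ρ(top(v)) are both its most recent free variable. So top(u) and top(v) were opened together, and form an earlier pair of the path. Their lists have equal lengths by induction, hence so do those of u and v. All labels therefore agree.

Conversely, suppose that the automata are equivalent. We show by induction that ρ(live(u)) = ρ(live(v)), as lists, at the end of every parallel path.

At the roots, both lists are empty. By Lemma 16.2, a step first appends the same fresh variable to both lists, if it opens quantifiers, and then takes a prefix of each. The prefixes have equal lengths, because the labels agree.

If u is a variable node, live(u) ends with bd(u). So ρ(bd(u)) = ρ(bd(v)) at every pair of variable nodes. The pairs (⟦u⟧ρ, ⟦v⟧ρ) thus form a bisimulation. ∎

**Theorem 18 (Equality is almost linear).** Equality of two types given as type graphs of total size n is decidable in time O(n α(n)).

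*Proof.* Compute the labels by Lemma 16.3. Equivalence of deterministic automata with n labelled states, over a fixed alphabet, is decidable in time O(n α(n)) by the algorithm of Hopcroft and Karp [11], with Tarjan's bound for union–find [17]. Conclude by Proposition 17. ∎

**Corollary 19 (Cyclic λ-terms).** Given two λ-terms with guarded letrec definitions, of total size n, one can decide in time O(n α(n)) whether their infinite unfoldings are equal up to renaming of bound variables.

*Proof.* Abstract the free variables of both terms in a common order. Read λx.t as ∀x.t and application as an arrow. Replace each letrec variable by an edge to its definition, and discard unreachable nodes. This gives two type graphs of linear size, and the reading is injective on unfoldings. Apply Theorem 18. ∎

## 8 Conclusions

Quantifiers add no asymptotic cost to the classical procedures for recursive types. Subtyping in recursive Kernel Fun, F-bounds included, takes quadratic time, and equality takes almost linear time. In both cases, all the work caused by binders is done by one backward marking, which is linear in the graph it visits.

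The quadratic exponent is optimal under SETH. We do not know whether the factor α(n) can be removed from the bound for equality. It enters only through the final automata test, so the question is now a first-order one.

## References

[1] B. Accattoli, F. Magliocca, L. Peyrot, C. Sacerdoti Coen. The cost of skeletal call-by-need, smoothly. FSCD 2025.

[2] R. M. Amadio, L. Cardelli. Subtyping recursive types. *ACM TOPLAS* 15(4), 1993.

[3] L. Cardelli, P. Wegner. On understanding types, data abstraction, and polymorphism. *ACM Computing Surveys* 17(4), 1985.

[4] D. Colazzo, G. Ghelli. Subtyping, recursion, and parametric polymorphism in Kernel Fun. *Information and Computation* 198(2), 2005. Preliminary version in LICS 1999.

[5] A. Condoluci, B. Accattoli, C. Sacerdoti Coen. Sharing equality is linear. PPDP 2019.

[6] H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *JCSS* 30(2), 1985.

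[7] N. Gauthier, F. Pottier. Numbering matters: first-order canonical forms for second-order recursive types. ICFP 2004.

[8] G. Ghelli. Complexity of Kernel Fun subtype checking. ICFP 1996.

[9a] N. Glew. A theory of second-order trees. ESOP 2002.

[9b] N. Glew. Subtyping for F-bounded quantifiers and equirecursive types. In *Logic and Program Semantics*, Springer, 2012.

[10] C. Grabmayer, J. Rochel. Maximal sharing in the lambda calculus with letrec. ICFP 2014.

[11] J. E. Hopcroft, R. M. Karp. A linear algorithm for testing equivalence of finite automata. Technical report, Cornell University, 1971.

[12] A. Jeffrey. A symbolic labelled transition system for coinductive subtyping of Fμ≤ types. LICS 2001.

[13] D. Kozen, J. Palsberg, M. I. Schwartzbach. Efficient recursive subtyping. *Mathematical Structures in Computer Science* 5(1), 1995.

[14] B. C. Pierce. Bounded quantification is undecidable. *Information and Computation* 112(1), 1994.

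[15] O. Shivers, M. Wand. Bottom-up β-reduction: uplinks and λ-DAGs. *Fundamenta Informaticae* 103, 2010.

[16] R. E. Tarjan. Testing flow graph reducibility. *JCSS* 9(3), 1974.

[17] R. E. Tarjan. Efficiency of a good but not linear set union algorithm. *JACM* 22(2), 1975.

[18] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoretical Computer Science* 348, 2005.
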